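\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\II}{\mathrm{II}}
\newcommand{\no}{\noindent}
\renewcommand{\Re}{\operatorname{Re}}
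\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Integer Stokes data of the tt* equations]{Integer Stokes data of the tt* equations of Cecotti and Vafa: the first indefinite case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecotti and Vafa proposed to classify massive $N=2$ theories through the globally smooth solutions of the tt* equations whose Stokes matrix $S$ is integral. When $S+S^T$ is positive definite one obtains the ADE list. We treat the first indefinite case, for all $n$ and with no Toda-type symmetry. If $S$ is indecomposable, $S+S^T$ has two negative eigenvalues, and the central charge satisfies $1<\hat c<3$, then the number $n$ of vacua is at most $252(\hat c-1)$. This bound is attained. It follows that there are only finitely many such $S$ up to the action of the braid groups. The proof uses automorphic forms, on lattices of arbitrary rank, whose weight is at most $252$ times their order of vanishing along the root hyperplanes.
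\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The tt* equations describe the ground states of two-dimensional field theories with $N=2$ supersymmetry (\cite{CeVa91}). For a massive theory with $n$ vacua, along one trajectory of the renormalization group, they can be written
\begin{equation}\label{tt}
r\frac{dU}{dr}=[U,Q],\qquad r\frac{dQ}{dr}=-2r^2[U,U^\dagger].
\end{equation}
Here $U,Q$ are $n\times n$ matrix functions of $r>0$, with $U^T=U$ and $Q^\dagger=Q=-Q^T$. The matrix $Q$ is the supersymmetric index of \cite{CFIV92}. Dubrovin (\cite{Du93}) showed that the solutions which decay at $r=\infty$ arise from a Riemann-Hilbert problem. Its data are the eigenvalues $u_1,\dots,u_n$ of $U$ and a real upper unitriangular Stokes matrix $S$.

A solution which comes from a field theory should be smooth on all of $(0,\infty)$, and $S$ should have integer entries, since these count solitons. We call such solutions {\em physical.} The limits $q_1\ge\dots\ge q_n$ of the eigenvalues of $Q$ at $r=0$ are then the charges of the ultraviolet theory, and $\hat c=2q_1$ is its central charge. In \cite{CeVa93}, Cecotti and Vafa posed the problem of classifying physical solutions, up to the action of the braid group on $S$.

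They treated $n\le 3$. They also observed that the case $\hat c<1$, where $S+S^T$ is positive definite, leads to the ADE diagrams. Hertling and Sabbah (\cite{HeSa11}) proved that positive semidefiniteness of $S+S^T$ always implies smoothness. Guest, Its and Lin (\cite{GIL15}) showed that it is not necessary: for the tt*-Toda equations, smoothness is equivalent to unimodularity of the eigenvalues of $SS^{-T}$. The Toda case is now understood for all $n$ (\cite{Mo13},\cite{GIL23}; see \cite{Gu26} for a recent account). Outside that case, we know of no classification result for indefinite $S+S^T$ which applies to all $n$.

When $1<\hat c<3$, the matrix $S+S^T$ has at least two negative eigenvalues (Theorem \ref{periodmap}). The first case beyond positivity is therefore

\smallskip
(*) $S$ is indecomposable, $1<\hat c<3$, and $S+S^T$ has exactly two negative eigenvalues.
\smallskip

\no If $S+S^T$ is invertible, the last condition says that exactly one charge exceeds $\frac12$. For example, (*) holds for the Landau-Ginzburg models of Arnold's fourteen exceptional singularities.

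\begin{maintheorem}
Every physical solution which satisfies {\em(*)} has
\[
n\le 252\,(\hat c-1).
\]
Equality holds for the Landau-Ginzburg model $x^3+y^7$. Up to the action of the braid groups and changes of sign, only finitely many Stokes matrices, of all sizes together, belong to physical solutions satisfying {\em(*)}.
\end{maintheorem}

This is proved in Theorems \ref{bound} and \ref{finite}. It contrasts with the definite case, where the series $A_n$ and $D_n$ have bounded central charge and arbitrarily many vacua. We mention two related results.

\no{\em The smallest central charge: }
Under (*) we have $\hat c\ge 22/21$. If equality holds, then $n=12$ and $S+S^T$ defines the even unimodular lattice of signature $(10,2)$ (Corollary \ref{lowest}).

\no{\em Automorphic forms of small slope: }
Every even lattice of signature $(m,2)$ carries a holomorphic automorphic form whose zeros lie on hyperplanes, and whose weight is at most $252$ times its order of vanishing along each root hyperplane (Theorem \ref{slope}). The constant depends neither on $m$ nor on the discriminant.

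The proof has two parts. First we attach to the solution a multivalued holomorphic map from $\C-\{u_1,\dots,u_n\}$ to a symmetric domain of type IV. This map meets a root hyperplane at each $u_i$, and its growth at infinity is controlled by $\hat c$. Then we pull back the automorphic form and count zeros.

The principle behind the first part is known. Sabbah (\cite{Sa08},\cite{Sa10}) proved that the Fourier-Laplace transform of a polarized variation of Hodge structure solves the tt* equations, and Mochizuki (\cite{Mo21}) gave a converse in terms of twistor $D$-modules. We need only one Hodge line, together with an estimate, and we construct it directly by a Nahm transform (cf.\ \cite{Sz07}). The second part uses Borcherds' products (\cite{Bo95}) and the quasi-pullback construction. Borcherds, Katzarkov, Pantev and Shepherd-Barron (\cite{BKPS98}) applied this construction to families of K3 surfaces, where the rank is bounded; see also \cite{MaPa13} for the use of modular forms to count singular fibres. Here there is no bound on the rank in advance, and the point is to obtain one sharp constant for all ranks.

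We do not solve the whole classification problem. Our method gives nothing when $S+S^T$ has more than two negative eigenvalues or when $\hat c\ge3$, and we do not list the finitely many matrices.

In section \ref{data} we set up the monodromy data, and in section \ref{period} we construct the period map. Section \ref{forms} contains the automorphic forms, and section \ref{integer} the proof of the Main Theorem. Two numerical estimates are deferred to Appendix A.

\section{The monodromy data}\label{data}

\subsection{The linear system}

Put $x=re^{i\ph}$, $s=\log r$, $w=s+i\ph$. A dot denotes $d/ds$. On the trivial bundle $\C^\ast\times\C^n$, let $\nabla=D'+D''$, where
\begin{equation}\label{DD}
D'=\partial-\tfrac12Q\,dw+\bar xU^\dagger d\bar w,\qquad
D''=\bar\partial+\tfrac12Q\,d\bar w+xU\,dw.
\end{equation}
Equations (\ref{tt}) say that $D'^2=D''^2=D'D''+D''D'=0$. Thus we have a harmonic bundle with Higgs field $U\,dx$. The flat sections of $\nabla$ are the solutions of
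\begin{equation}\label{flat}
\Pi_s=-(xU+\bar xU^\dagger)\Pi,\qquad
\Pi_\ph=i(Q-xU+\bar xU^\dagger)\Pi.
\end{equation}
The conditions on $U$ and $Q$ give two symmetries.

\no{\em Reality: } the coefficients of (\ref{flat}) are real.

\no{\em Anti-symmetry: } $\Pi(x)^T\Pi'(-x)$ is constant if $\Pi,\Pi'$ are flat.

\no The tt*-Toda equations of \cite{GIL15} are the case $U=W$, $Q=rw_r$ in the notation of that article, after a constant unitary change of basis.

\subsection{The Stokes matrix}

Let $u=\diag(u_1,\dots,u_n)$ have distinct entries. Multiplying $U$ by a constant of modulus one, we may assume that $\Re u_1>\dots>\Re u_n$.

\begin{definition}\label{global}
A solution of (\ref{tt}) on $(0,\infty)$ is called global if $U\to u$ and $Q\to0$ as $r\to\infty$, and if there are flat frames $\Pi_+$ on $0\le\ph\le\pi$ and $\Pi_-$ on $-\pi\le\ph\le0$ such that
\[
\Pi_\pm=(I+o(1))\,e^{-2\Re(xu)}\quad\text{as $r\to\infty$, uniformly in $\ph$.}
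\]
\end{definition}

For the solutions of \cite{Du93}, these frames are obtained by evaluating the solution of the Riemann-Hilbert problem on the unit circle. Any such solution which is smooth on $(0,\infty)$ is therefore global. We use only the properties in the definition.

\begin{lemma}\label{stokes}
The frames $\Pi_\pm$ are unique and real, and $\Pi_+(-x)^T\Pi_-(x)=I$. There is a real upper unitriangular matrix $S$ such that
\[
\Pi_-=\Pi_+S\ \text{ for $x>0$},\qquad \Pi_-=\Pi_+S^T\ \text{ for $x<0$}.
\]
\end{lemma}

\begin{proof}
A constant matrix of the form $e^{2\Re(xu)}(I+o(1))e^{-2\Re(xu)}$ is upper unitriangular if this holds as $x\to+\infty$, and lower unitriangular if it holds as $x\to-\infty$. This gives uniqueness, hence reality. It also gives the value of the pairing and the form of $S$. The relation for $x<0$ follows from the relation for $x>0$ and the pairing.
\end{proof}

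A {\em physical} solution is a global solution for which $S$ is integral.

\subsection{Asymptotics at zero}

We shall often use Perron's theorem (\cite{Ha64}, Chapter X). If $\dot v=(H+o(1))v$ as $s\to-\infty$, or as $s\to+\infty$, where $H$ is constant and Hermitian, then every nonzero solution satisfies $|v|=e^{(\lambda+o(1))s}$ for an eigenvalue $\lambda$ of $H$. Every eigenvalue occurs in this way.

The eigenvalues of $U$ are constant. Hence Simpson's estimate for harmonic bundles on a punctured disc (\cite{Si90}, Theorem 1) gives
\[
r\|U\|=O(1/|s|)\quad\text{as } r\to0.
\]
By (\ref{tt}), $\dot Q=O(s^{-2})$, so $Q$ has a limit $Q_0$ at $r=0$. Its eigenvalues $q_1\ge\dots\ge q_n$ are the charges. They are symmetric about $0$, and $\hat c=2q_1$. By (\ref{flat}), the norms of $\Pi_\pm$ and $\Pi_\pm^{-1}$ are $r^{o(1)}$ as $r\to0$.

\begin{lemma}\label{charges}
The eigenvalues of $SS^{-T}$ are the numbers $e^{2\pi iq_j}$. If $S+S^T$ is invertible, it has the same signature as $\cos\pi Q_0$.
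\end{lemma}

\begin{proof}
By Lemma \ref{stokes}, the monodromy of $\Pi_+$ is $SS^{-T}$. Parallel transport around the circle $|x|=r$ tends to $e^{2\pi iQ_0}$ as $r\to0$, which gives the first statement. For small $x>0$ we have
\[
S^{-1}=\Pi_+(-x)^T\Pi_+(x)=\Pi_+(x)^T\bigl(e^{-\pi iQ_0}+o(1)\bigr)\Pi_+(x).
\]
Thus $S+S^T$, which is congruent to $S^{-1}+S^{-T}$, is congruent to $2\cos\pi Q_0+o(1)$. If it is invertible, then so is $\cos \pi Q_0$, by the first statement.
\end{proof}

\subsection{The root lattice}\label{lattice}

For a physical solution, put $B=S+S^T$ and $\La=\Z^n/(\Z^n\cap\ker B)$. This is a nondegenerate even lattice. The images $\de_i$ of the standard basis vectors $e_i$ are roots, i.e.\ $(\de_i,\de_i)=2$. Let $\sigma_i(v)=v-(v,\de_i)\de_i$. The braid group acts by replacing $(\de_i,\de_{i+1})$ by $(\sigma_i\de_{i+1},\de_i)$, and we also allow changes of sign of the $\de_i$.

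We call $S$ {\em indecomposable} if the graph with edges $\{i,j\}$ for $B_{ij}\ne0$ is connected. In that case the $\sigma_i$ act irreducibly on $\La_\C$. Indeed, a nonzero invariant subspace contains some $v$ with $(v,\de_i)\neq0$ for some $i$. It therefore contains $\de_i$, and then every $\de_j$.

\section{The period map}\label{period}

In this section we fix a physical solution with $1<\hat c<3$, and we put
\[
\eps=\tfrac12(\hat c-1)\in(0,1).
\]
The extreme charges are $\pm(\frac12+\eps)$.

Let $t\in\C-\{u_1,\dots,u_n\}$ and $U_t=U-tI$. Then $(U_t,Q)$ is again a global solution, with the same Stokes matrix. From now on $D',D'',\nabla$ refer to $(U_t,Q)$. Likewise $\Pi_\pm$ denotes $e^{2\Re(tx)}$ times the original frames.

\subsection{Fourier modes}

We work on the universal cover of $\C^\ast$. A section of {\em weight} $k$ has the form $e^{ik\ph}f(s)$. A $1$-form of weight $k$ has the form
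\[
\al=e^{ik\ph}a(s)\,dw+e^{i(k-1)\ph}b(s)\,d\bar w.
\]
We write these as $f$ and $(a,b)$, and put $\|\al\|^2=\int(|a|^2+|b|^2)\,ds$. From (\ref{DD}) we obtain the following forms of weight $k$:
\begin{align*}
D''f&=\bigl(rU_tf,\ \tfrac12(\dot f+(1-k+Q)f)\bigr)&&\text{if $f$ has weight $k-1$,}\\
D'f&=\bigl(\tfrac12(\dot f+(k-Q)f),\ rU_t^\dagger f\bigr)&&\text{if $f$ has weight $k$.}
\end{align*}
The equations $D''\al=0$ and $D'\al=0$ are, respectively,
\begin{align}
\dot a&=(k-Q)a+2rU_t\,b,\label{eqa}\\
\dot b&=(1-k+Q)b+2rU_t^\dagger a.\label{eqb}
\end{align}
Let $\cW$ be the Hilbert space of those $f$ for which $(1+r)f$ and $\dot f$ lie in $L^2(\R,ds)$. Smooth functions of compact support are dense in $\cW$. Integration by parts shows that a form in $L^2$ satisfies (\ref{eqb}) if and only if it is orthogonal to $D''\cW$.

\begin{lemma}\label{coercive}
(a) For $k\le-\frac12$, the operator $D''\colon\cW\to L^2$ is bounded and bounded below.

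\no(b) A form of weight $-\frac32$ which lies in $L^2$ and is killed by $D'$ and $D''$ is zero.
\end{lemma}

\begin{proof}
(a) Boundedness follows from $r\|U_t\|\le C(1+r)$. Since $1-k+Q_0\ge1-\eps$, there are $s_0$ and $c>0$ with $1-k+Q\ge c$ for $s\le s_0$. Put $g=\dot f+(1-k+Q)f$. Then
\[
2\Re\langle f,g\rangle\ge \tfrac{d}{ds}|f|^2+2c|f|^2\quad(s\le s_0).
\]
Hence $\|g\|$ controls the norm of $f$ on $(-\infty,s_0]$. On $[s_0,\infty)$ the matrix $U_t^{-1}$ is bounded, so $\|rU_tf\|$ controls the norm of $rf$ there. Finally $\|\dot f\|\le\|g\|+C\|f\|$.

(b) Let $(a,b)$ be such a form. As $\frac52+Q\ge c>0$ near $s=-\infty$, the equation $\dot f+(\frac52+Q)f=2b$ has a solution which is in $L^2$ near $-\infty$. Then $v=a-rU_tf$ is in $L^2$ near $-\infty$, and by (\ref{eqa}) it satisfies $\dot v=-(\frac32+Q)v$. All nonzero solutions of this equation are unbounded as $r\to0$, with exponents at most $\eps-1$. Hence $v=0$. Near $+\infty$ we now have $rf=U_t^{-1}a\in L^2$, so $f\in\cW$. Thus $(a,b)=D''f$, and by (\ref{eqb}) it is orthogonal to itself.
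\end{proof}

\subsection{A distinguished harmonic form}

We now take $k=-\frac12$. Choose a solution $a_0$ of $\dot a=-(\frac12+Q)a$ with $|a_0|=r^{\eps+o(1)}$ as $r\to0$. As $r\to\infty$ we have $|a_0|=r^{-1/2+o(1)}$. Thus $\al_0=(a_0,0)$ lies in $L^2$, and it satisfies (\ref{eqa}) for every $t$. By Lemma \ref{coercive} there is a unique $f=f(t)\in\cW$, of weight $-\frac32$, such that
\[
\al=\al_0-D''f
\]
is orthogonal to $D''\cW$. We have $D'\al=D''\al=0$, hence $\nabla\al=0$. Put $h(t)=\|\al\|^2$.

\begin{proposition}\label{alpha}
(a) Locally in $t$ there is $\ga>0$ such that, with $\rho=\min(r,1)^\ga$, the function $f/\rho$ lies in $\cW$ and depends real-analytically on $t$. Moreover $\al=O(r^\ga)$ as $r\to0$, and $\al=O(e^{-cr})$ as $r\to\infty$ for some $c>0$.

\no(b) $\al_{\bar t}-\bar x\al=-\nabla f_{\bar t}$.

\no(c) For every $\eta>0$ there is $c_\eta>0$ such that, for all $t\notin\{u_1,\dots,u_n\}$,
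\[
c_\eta(1+|t|)^{-\eps-\eta}\le h(t)^{1/2}\le\|\al_0\|.
\]
\end{proposition}

\begin{proof}
(a) The function $f$ is characterized by $\langle D''f,D''g\rangle=\langle\al_0,D''g\rangle$ for all test functions $g$. Substitute $f=\rho F$ and $g=G/\rho$. As $|\dot\rho/\rho|\le\ga$, the left side differs from $\langle D''F,D''G\rangle$ by a form of norm $O(\ga)$ on $\cW$. It is therefore coercive for small $\ga$. The right side is $\langle a_0/\rho,rU_tG\rangle$, which is bounded in $G$ if $\ga<\eps$. Both sides are polynomial in $t,\bar t$. The Lax-Milgram theorem gives the first statement.

In particular $\al/\rho\in L^2$. The system (\ref{eqa}),(\ref{eqb}) has bounded coefficients near $s=-\infty$, so $\al=O(r^\ga)$. Written in the variable $r$, its coefficient matrix tends as $r\to\infty$ to an invertible Hermitian matrix, with eigenvalues $\pm2|u_i-t|$. By Perron's theorem, a solution in $L^2(ds)$ decays exponentially.

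(b) The operator $D''$ is holomorphic in $t$, so $\al_{\bar t}=-D''f_{\bar t}$. Differentiating $D'\al=0$ gives $D'\al_{\bar t}=d\bar x\wedge\al$. Therefore
\[
D''D'f_{\bar t}=d\bar x\wedge\al=D''(\bar x\al).
\]
Also $D'(\bar x\al)=0$. Thus $D'f_{\bar t}-\bar x\al$ is killed by $D'$ and $D''$. It has weight $-\frac32$ and lies in $L^2$, so it vanishes by Lemma \ref{coercive}. This proves (b).

(c) The upper bound holds because $\al$ is a projection of $\al_0$. For the lower bound we may assume that $\eta<1-\eps$. Choose a solution of $\dot a_1=(\frac12+Q)a_1$ for which the constant $\langle a_1,a_0\rangle$ is $1$. By (\ref{tt}), both $ra_1$ and $rU^\dagger a_1$ satisfy $\dot b=(\frac32+Q)b$. For $r\le e$, Perron's theorem gives
\[
|a_1|\le Cr^{-\eps-\eta},\qquad |ra_1|+|rU^\dagger a_1|\le Cr^{1-\eps-\eta}.
\]
Let $s_0=-\log(1+|t|)$. Let $\chi(s)$ be a translate of a fixed cutoff function, equal to $1$ for $s\le s_0$ and to $0$ for $s\ge s_0+1$. The form
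\[
\xi=(\dot\chi\,a_1,\ 2\chi\,rU_t^\dagger a_1)
\]
satisfies (\ref{eqb}), and $\|\xi\|\le C(1+|t|)^{\eps+\eta}$ with $C$ independent of $t$. Hence $\xi$ is orthogonal to $D''\cW$, and
\[
\langle\xi,\al\rangle=\langle\xi,\al_0\rangle=\textstyle\int\dot\chi\,ds=-1.
\]
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Periods}

Because of its decay at $r=0$, the form $\al$ has a unique primitive $\be$ (i.e.\ $\nabla\be=\al$) which is $O(r^{\ga/2})$ there. Like $\al$, it changes sign under $\ph\mapsto\ph+2\pi$. On the two half-planes we write
\[
\be=\Pi_\pm\,y_\pm,\qquad y_\pm(x)=\int_0^x\Pi_\pm^{-1}\al.
\]
By Lemma \ref{stokes},
\begin{equation}\label{yjump}
y_+(r)=S\,y_-(r),\qquad y_+(re^{i\pi})=-S^Ty_-(re^{-i\pi}).
\end{equation}
Put $E_i(x)=e^{2\Re(x(u_i-t))}$. For large $r$, the $i$-th component satisfies
\begin{equation}\label{dy}
dy_{\pm,i}=O(E_i\,e^{-cr}).
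\end{equation}
Hence $y_{\pm,i}$ has a limit $v_i^\pm(t)$ along each ray of the half-plane on which $E_i\le1$. These rays form a connected set, so the limit is independent of the ray. A ray with $E_i<1$ exists in the upper half-plane unless $t\in u_i+i\R_{\ge0}$. It exists in the lower half-plane unless $t\in u_i-i\R_{\ge0}$. We consider $v_i^\pm$ on the complements of these slits.

\begin{lemma}\label{periods}
The functions $v_i^\pm$ are holomorphic. The vector $v=v^-$ extends analytically along every path in $\C-\{u_1,\dots,u_n\}$. Its monodromy across the slit below $u_i$ is the reflection $v\mapsto v-(Bv)_i\,e_i$.
\end{lemma}

\begin{proof}
Locally in $t$ we may integrate along a fixed ray with $E_i<1$. By Proposition \ref{alpha} (a) we may differentiate under the integral sign. The dependence of $\Pi_\pm^{-1}$ on $t$ is through the factor $e^{-tx-\bar t\bar x}$, so Proposition \ref{alpha} (b) gives
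\[
\partial_{\bar t}\,v_i^\pm=\int\bigl(\Pi_\pm^{-1}(\al_{\bar t}-\bar x\al)\bigr)_i
=-\bigl[(\Pi_\pm^{-1}f_{\bar t})_i\bigr]_{r=0}^{r=\infty}=0.
\]
The boundary terms vanish because $f_{\bar t}=O(\rho)$.

Let $r\to\infty$ in (\ref{yjump}). As $S$ is upper triangular, we obtain
\begin{equation}\label{vjump}
v_i^+=(Sv)_i\ \ \text{if }\Re t>\Re u_i,\qquad v_i^+=-(S^Tv)_i\ \ \text{if }\Re t<\Re u_i.
\end{equation}
Along the slit below $u_i$, the functions $v_i^+$ and $v_j$ $(j\ne i)$ are holomorphic. By (\ref{vjump}), $v_i$ extends across the slit from either side, and the sum of the two extensions is $-\sum_{j\ne i}B_{ij}v_j$. Since $B_{ii}=2$, this is the stated reflection.
\end{proof}

\subsection{The bilinear relations}

\begin{theorem}\label{periodmap}
Let $\om(t)$ be the image of $v(t)$ in $\La_\C$. Then $\om$ is a multivalued holomorphic function on $\C-\{u_1,\dots,u_n\}$ with monodromy $\sigma_1,\dots,\sigma_n$, and
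\[
(\om,\om)=0,\qquad(\om,\bar\om)=-4\pi h(t)<0.
\]
In particular $S+S^T$ has at least two negative eigenvalues.
\end{theorem}

\begin{proof}
Only the two identities remain to be proved. Both sides are real-analytic and single-valued, so we may assume that $\Re t>\Re u_1$. Then $v^+=Sv^-$.

Let $\al'$ be $\al$ or $\bar\al$. It is $\nabla$-closed, by reality. Denote its associated functions by $y'_\pm$ and $v'^\pm$. We compute
\[
J=\int_{\C^\ast}\al(x)^T\wedge\al'(e^{-i\pi}x)
\]
in two ways. If $\al'=\al$, the integrand depends on $\ph$ through the factor $e^{-2i\ph}$, so $J=0$. If $\al'=\bar\al$, the integrand is $-i(|a|^2+|b|^2)\,dw\wedge d\bar w$, so $J=-4\pi h$.

On the other hand, by anti-symmetry the integrand is the differential of $\be(x)^T\al'(e^{-i\pi}x)$. There is no boundary term at $r=0$. By Lemma \ref{stokes}, on the circle $r=R$ this $1$-form is
\[
y_+(x)^T\,d[y'_-(e^{-i\pi}x)]\ \ (0\le\ph\le\pi),\qquad
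-y_-(x)^T\,d[y'_+(e^{i\pi}x)]\ \ (-\pi\le\ph\le0).
\]
Consider the $i$-th summand. The set where $E_i\le1$ is an arc $[\ph_i-\pi,\ph_i]$ with $0<\ph_i<\pi$. By (\ref{dy}), the differential is $O(E_i^{-1}e^{-cR})$. Off the arc we have $y_{\pm,i}=O(E_i)$, and on it $y_{\pm,i}=v_i^\pm+O(E_ie^{-cR})$. Up to $o(1)$, we may therefore integrate over the arc only, and replace $y_{\pm,i}$ by $v_i^\pm$. At the ends of the arc $E_i=1$, so $y'_{\pm,i}=v'^\pm_i+o(1)$ there. Summing over $i$ gives
\[
J=(v^+)^T\bigl(v'^--y'_-(Re^{-i\pi})\bigr)-(v^-)^T\bigl(y'_+(Re^{i\pi})-v'^+\bigr)+o(1).
\]
The terms involving $y'$ cancel, by (\ref{yjump}) and $v^+=Sv^-$. What remains is $v^T(S^T+S)v'$. As $v'=v$ or $\bar v$, the identities follow. They show that the real and imaginary parts of $\om$ span a negative definite plane.
\end{proof}

\section{Automorphic forms of small slope}\label{forms}

Let $\La$ be an even lattice of signature $(m,2)$, with $m\ge1$. Let $\cD_\La$ be one component of the cone
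\[
\{\om\in\La_\C\mid(\om,\om)=0,\ (\om,\bar\om)<0\}.
\]
Then $\cD_\La/\C^\ast$ is a bounded symmetric domain, and reflections in roots preserve $\cD_\La$. A holomorphic function $\Phi$ on $\cD_\La$ has {\em weight} $\nu$ if it is homogeneous of degree $-\nu$. It has {\em moderate growth} if
\[
\|\Phi\|:=|\Phi(\om)|\,|(\om,\bar\om)|^{\nu/2}\le Ce^{Nd}
\]
for some $C,N$, where $d$ is the invariant distance from a base point. We write $\II_{m,2}$ for the even unimodular lattice of signature $(m,2)$.

\begin{theorem}\label{slope}
There are a holomorphic function $\Phi$ on $\cD_\La$ of some weight $\nu$ and an integer $\mu\ge1$ with the following properties.

\no(i) $\Phi$ has moderate growth, and $|\Phi|$ is invariant under the reflections in the roots of $\La$.

\no(ii) The zero set of $\Phi$ is a locally finite union of proper hyperplane sections.

\no(iii) $\Phi$ vanishes to order at least $\mu$ on $\de^\perp$ for every root $\de\in\La$.

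\no(iv) $\nu\le252\mu$. The inequality is strict unless $\La$ is a sublattice of finite index in $\II_{10,2}$.
\end{theorem}

\subsection{Embeddings}\label{embed}

Let $\ell=\lceil(m+3)/24\rceil$ and $L=\II_{24\ell+2,2}$. The difference of the ranks of $L$ and $\La$ lies between $5$ and $28$. Write it as $R+8a$, where $a=0$ if $\ell=1$, and where $5\le R\le12$, $0\le a\le2$ if $\ell\ge2$. Put $L_0=\II_{m+R,2}$, so that $L\cong L_0\oplus E_8^a$.

As $R\ge3$, the Hasse-Minkowski theorem gives an isometric embedding $\La_\Q\subset L_0\otimes\Q$. The image of $\La$ lies in a maximal even lattice of $L_0\otimes\Q$. All such lattices are in one genus (\cite{OM63}, 91:2), so this one is isomorphic to $L_0$. Thus $\La$ embeds in $L_0$, not necessarily primitively.

Its orthogonal complement $K_0$ is positive definite of rank $R$. Lattices in one genus have isomorphic discriminant forms. By gluing (\cite{Ni79}), {\em every lattice in the genus of $K_0$ is the orthogonal complement for some embedding of $\La$ in $L_0$.} The complement of $\La$ in $L$ is then $K=K_0\oplus E_8^a$.

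\subsection{Quasi-pullback}

Let $\Delta=z\prod_{j\ge1}(1-z^j)^{24}$, and write $\Delta^{-\ell}=\sum_jd(j)z^j$. All $d(j)$ are nonnegative. By Borcherds' theorem (\cite{Bo95}, Theorem 10.1), there is a holomorphic automorphic form $\Phi_L$ on $\cD_L$, with unitary character, for the group $O^+(L)$ of isometries preserving $\cD_L$. It has weight $d(0)/2$ and divisor
\[
\sum_{\pm v\in L,\ (v,v)>0}d\bigl(-\tfrac12(v,v)\bigr)\,v^\perp.
\]
It has moderate growth, by the Koecher principle. Following \cite{BKPS98}, put
\[
\Phi=\Bigl(\Phi_L\Big/\prod_{\pm v\in K-\{0\}}(\,\cdot\,,v)^{d(-(v,v)/2)}\Bigr)\Big|_{\cD_\La}.
\]
The product is finite, and it removes exactly those zeros of $\Phi_L$ which contain $\cD_\La$. Hence $\Phi$ is holomorphic and satisfies (ii).

Reflections in roots of $\La$ act on $L$ and fix $K$ pointwise, so they preserve $|\Phi|$. Fix $\om_0\in\cD_\La$, and let $g\in SO(\La_\R)^0$ act trivially on $K$. Then $\Phi(g\om_0)$ is a fixed multiple of a fixed Taylor coefficient of $\Phi_L\circ g$ at $\om_0$. By Cauchy's inequalities, $\Phi$ has moderate growth. This proves (i).

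Define $A_j$ by
\[
\Delta^{-\ell}\sum_{v\in K}z^{(v,v)/2}=\sum_jA_jz^j.
\]
The weight of $\Phi$ is $\frac12\sum_{v\in K}d(-\frac12(v,v))=\frac12A_0$. If $\de\in\La$ is a root and $v\in K$, then $(\de+v)^\perp$ meets $\cD_\La$ in $\de^\perp$. So the order of $\Phi$ along $\de^\perp$ is at least
\[
\sum_{v\in K}d\bigl(-1-\tfrac12(v,v)\bigr)=A_{-1}\ge1.
\]
Thus (iii) holds with $\mu=A_{-1}$, and (iv) amounts to $A_0\le504A_{-1}$.

\subsection{Choice of the complement}

We complete the proof of Theorem \ref{slope} by choosing $K_0$ within its genus. Let $\theta_i$ be the number of vectors of norm $2i$ in $K_0$. Let $\bar\theta_i$ be its average over the genus, with the usual weights.

\no{\em Case I: $m\ge22$.} Here $\ell\ge2$ and $5\le R\le12$. The number $504A_{-1}-A_0$ is an affine function of the $\theta_i$. By Lemmas \ref{siegel} and \ref{coefficients}, its average over the genus is positive. It is therefore positive for some $K_0$.

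\no{\em Case II: $m\le9$.} Here $\ell=1$, so $A_{-1}=1$ and $A_0=24+\theta_1$. As $17\le R\le25$, Lemma \ref{siegel} gives $\bar\theta_1<480$. Hence $A_0<504$ for some $K_0$.

\no{\em Case III: $10\le m\le21$.} Again $A_{-1}=1$ and $A_0=24+\theta_1$, but now $R\le16$. An irreducible ADE root system of rank at most $16$ has Coxeter number at most $30$. Hence $\theta_1\le30R\le480$. Equality forces $R=16$ and root system $D_{16}$ or $E_8^2$. In that case $K_0\otimes\Q\cong E_8^2\otimes\Q$, so $\La_\Q\cong\II_{10,2}\otimes\Q$ by Witt cancellation. A maximal even overlattice of $\La$ is then isomorphic to $\II_{10,2}$. \qed

\section{Physical solutions in the first indefinite case}\label{integer}

\subsection{The number of vacua}

\begin{theorem}\label{bound}
A physical solution satisfying {\em(*)} has $n\le252(\hat c-1)$. If equality holds, then $\La$ is a sublattice of finite index in $\II_{10,2}$.
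\end{theorem}

\begin{proof}
By (*), $\La$ has signature $(m,2)$, and $m\ge1$ as $\La$ contains roots. By Theorem \ref{periodmap}, $\om$ takes values in one component $\cD_\La$. Let $\Phi,\nu,\mu$ be as in Theorem \ref{slope}, and put $F(t)=\Phi(\om(t))$. Then $|F|$ is single-valued.

The values of $\om$ span a nonzero subspace invariant under the $\sigma_i$. By section \ref{lattice} this is all of $\La_\C$. So $\om$ does not lie in a hyperplane, and $F$ is not identically zero.

Near $u_i$, the function $\om$ is single-valued in $\tau=\sqrt{t-u_i}$. The domain $\cD_\La/\C^\ast$ is bounded and convex in its Harish-Chandra realization. Hence the map $[\om]$ extends holomorphically over $\tau=0$, and by the maximum principle its value there is an interior point. By Proposition \ref{alpha} (c), $(\om,\bar\om)$ is bounded and bounded away from zero near $\tau=0$. So $\om$ itself extends, with value in $\cD_\La$.

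Let $\de$ be the root of the local monodromy. The relation $\om(-\tau)=\om(\tau)-(\om(\tau),\de)\de$ shows that $\om(0)\in\de^\perp$. Consequently $F=O(\tau^\mu)$. Thus $\log|F|$ is subharmonic on $\C$, and its Riesz mass at each $u_i$ is at least $\mu/2$.

Now consider a region $|t|>R_0$ which contains no $u_i$. In its Poincar\'e metric, the distance from a fixed point to $t$ is $O(\log\log|t|)$ as $t\to\infty$. By the Schwarz-Pick lemma and moderate growth, $\|\Phi\|(\om(t))$ is at most a power of $\log|t|$. Since $|F|=\|\Phi\|\,(4\pi h)^{-\nu/2}$, Proposition \ref{alpha} (c) gives
\begin{equation}\label{growth}
\log|F(t)|\le(\nu\eps+o(1))\log|t|.
\end{equation}
By Jensen's formula the total Riesz mass is at most $\nu\eps$. Hence
\[
n\le\frac{2\nu}{\mu}\,\eps\le504\,\eps=252(\hat c-1).
\]
The last assertion follows from Theorem \ref{slope} (iv).
\end{proof}

The bound is attained. By \cite{Sa08},\cite{Sa10}, a generic deformation of $x^3+y^7$ by terms of lower weight gives a physical solution. Its charges are $\frac i3+\frac j7-1$, for $1\le i\le2$ and $1\le j\le6$. Only $\frac{11}{21}$ exceeds $\frac12$, and the Dynkin diagram of a singularity is connected. By Lemma \ref{charges}, (*) holds. Here $n=12$ and $\hat c=\frac{22}{21}$, so $n=252(\hat c-1)$.

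\begin{corollary}\label{lowest}
Under {\em(*)} we have $\hat c\ge\frac{22}{21}$. If equality holds, then $n=12$ and $\La\cong\II_{10,2}$.
\end{corollary}

\begin{proof}
By Lemma \ref{charges}, the integer matrix $-SS^{-T}$ has unimodular eigenvalues, and $e^{2\pi i\eps}$ is one of them. By Kronecker's theorem, $\eps$ is rational. If $d$ is its denominator, Euler's function satisfies $\phi(d)\le n\le504\eps$.

Suppose that $\eps\le\frac1{42}$. Then $\phi(d)\le12$, so $d\le42$. This forces $\eps=\frac1{42}$ and $n=12$, so equality holds in Theorem \ref{bound}. The characteristic polynomial of $-SS^{-T}$ is the $42$nd cyclotomic polynomial. Its value at $1$ is $1$, so $\det B=1$.
\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{finite}
The Stokes matrices of physical solutions satisfying {\em(*)} form finitely many orbits under the braid groups and changes of sign.
\end{theorem}

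\begin{proof}
By Theorem \ref{bound} we have $n\le503$. So in section \ref{embed} only finitely many lattices $L$ occur, and we may fix one of them. Let $\Gamma=O^+(L)$. We may regard $\om$ as a map to $\cD_L$ with monodromy in $\Gamma$.

By the theorem of Baily and Borel (\cite{BaBo66}), the ring of automorphic forms for $\Gamma$ has finitely many generators $\Psi_j$, of weights $\nu_j$. They embed $Y=\Gamma\backslash\cD_L$ as a locally closed subvariety of an affine space. The argument for Theorem \ref{bound} shows that $\Psi_j(\om(t))$ is entire and satisfies (\ref{growth}) with $\nu=\nu_j$. It is therefore a polynomial of degree at most $\nu_j$. So each solution determines a point of the set $P$ of polynomial maps $p\colon\C\to Y$ with these degree bounds. The set $P$ is semialgebraic and finite-dimensional.

Let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup of finite index. Then $Y$ is the quotient of the variety $\Gamma'\backslash\cD_L$ by the finite group $\Gamma/\Gamma'$. Stratify $Y$ by the conjugacy class of the stabilizer. There are finitely many strata, and they are algebraic. Over each stratum the map $\cD_L\to Y$ is a covering, along which the stabilizer in $\Gamma$ is locally constant.

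Each $p\in P$ maps the complement of a finite set $Z_p$ into one stratum; take $Z_p$ minimal. By Hardt's triviality theorem (\cite{Ha80}), $P$ is a finite union of path-connected sets on each of which this stratum and the cardinality of $Z_p$ are constant, and $Z_p$ varies continuously. It suffices to show that two solutions whose maps lie in the same one of these sets have equivalent Stokes matrices.

Lift $p$ to $\cD_L$ over the universal cover of $\C-Z_p$. The lift has a constant finite stabilizer $G\subset\Gamma$. Its monodromy lies in $N_\Gamma(G)/G$, and so gives a representation on the fixed lattice $L^G$. Along a path in our set, the points of $Z_p$ move by an isotopy of $\C$. By the covering property the lift moves with them, and this representation is unchanged. Different lifts give representations conjugate under $\Gamma$.

Suppose that $p$ comes from a solution, and take the lift $\om$. Its values span $\La_\C$, so $\La\subset L^G$. The monodromy on $L^G$ is the reflection in $\de_i$ at $u_i$, and it is trivial at the other points of $Z_p$. Thus the representation determines the set $\{u_1,\dots,u_n\}\subset Z_p$. For each distinguished system of loops around this set, it also determines the roots up to sign. The isotopy carries a distinguished system for the first solution to one for the second. Any two distinguished systems differ by a braid. Hence the two Stokes matrices are equivalent.
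\end{proof}

\begin{remark}
(1) Indecomposability cannot be dropped. Adding a summand of type $A_N$ increases $n$, but changes neither $\hat c$ nor the number of negative eigenvalues.

\no(2) Section \ref{period} does not use the hypothesis on the signature. That hypothesis is needed in section \ref{forms}. With more than two negative eigenvalues, the orthogonal complements of roots no longer define divisors in the relevant period domain, and we have no substitute for $\Phi$. We do not know whether $n$ is bounded in terms of the number of negative eigenvalues when this number is larger than two.
\end{remark}

\section{Appendix A: Estimates for Fourier coefficients}

\begin{lemma}\label{siegel}
Let $K_0$ be an even positive definite lattice of rank $R$. If $5\le R\le12$, then $\bar\theta_i\le530\,i^5$ for all $i\ge1$. If $R\ge17$, then $\bar\theta_1<480$.
\end{lemma}

\begin{proof}
Let $\kappa=R/2$ and $D=\det K_0$. Siegel's theorem (\cite{Si35}) gives
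\[
\bar\theta_i=\frac{(2\pi)^\kappa i^{\kappa-1}}{\Gamma(\kappa)\sqrt D}
\sum_{c\ge1}\ \sum_{d\in(\Z/c)^\times}c^{-R}\,G(d,c)\,e^{-2\pi\sqrt{-1}\,di/c},
\]
where $G(d,c)=\sum_{v\in K_0/cK_0}e^{\pi\sqrt{-1}\,d(v,v)/c}$. Expanding $|G|^2$ gives
\[
|G(d,c)|^2\le c^R\,\#\{v\in K_0/cK_0\mid(v,K_0)\subset c\Z\}\le c^RD.
\]
Therefore
\[
\bar\theta_i\le C_R\,i^{\kappa-1},\qquad C_R=\frac{(2\pi)^\kappa\,\zeta(\kappa-1)}{\Gamma(\kappa)\,\zeta(\kappa)}.
\]
For $R=5,\dots,12$ the constants $C_R$ are less than $146$, $171$, $224$, $290$, $360$, $427$, $484$, $524$ respectively. For $R\ge17$ the factor $(2\pi)^\kappa/\Gamma(\kappa)$ is decreasing and less than $434$, while $\zeta(\kappa-1)<1.01$.
\end{proof}

To apply this in Case I, let $E_4=1+240\sum_j\sigma_3(j)z^j$, where $\sigma_k$ now denotes the divisor sum. Write
\[
\prod_{j\ge1}(1-z^j)^{-24\ell}=\sum p_jz^j,\qquad E_4^a=\sum b_jz^j,\qquad g_j=\sum_kb_k\,p_{j-k}.
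\]
As $E_4$ is the theta series of $E_8$, we have
\begin{equation}\label{AA}
A_0=\sum_{i=0}^\ell\theta_i\,g_{\ell-i},\qquad A_{-1}=\sum_{i=0}^{\ell-1}\theta_i\,g_{\ell-1-i}.
\end{equation}

\begin{lemma}\label{coefficients}
Let $\ell\ge2$ and $0\le a\le2$. Let $\theta_0=1$, and let $\theta_i$ $(i\ge1)$ be real numbers with $0\le\theta_i\le530\,i^5$. Then the numbers (\ref{AA}) satisfy $A_0<504A_{-1}$.
\end{lemma}

\begin{proof}
Logarithmic differentiation gives $jp_j=24\ell\sum_{k=1}^j\sigma_1(k)p_{j-k}$. For $1\le j\le\ell$ it follows that $p_j\ge24p_{j-1}$. Using this and $\sigma_1(k)\le k(k+1)/2$, we get
\[
p_j\le\frac{24\ell}{j}\Bigl(\frac{24}{23}\Bigr)^3p_{j-1}\le\frac{28\ell}j\,p_{j-1}.
\]
Since $E_4^2=1+480\sum_j\sigma_7(j)z^j$ and $2^7\zeta(7)<130$, we have $b_k\le130\,b_{k-1}$ for $k\ge2$ and each $a$. In the sum defining $g_j$, apply the bound for $p$ to the terms $k=0,1$, and the bound for $b$ to the others. We obtain
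\[
g_j\ge24\,g_{j-1}\ \ (1\le j\le\ell),\qquad
g_j\le\Bigl(\frac{28\ell}{j-1}+130\Bigr)g_{j-1}\ \ (2\le j\le\ell).
\]

Suppose that $\ell\ge4$. Then $g_\ell\le168\,g_{\ell-1}$, and $g_{\ell-i}\le242\,g_{\ell-1-i}$ for $i=1,2$. The terms of $A_0$ with $i\ge3$ add up to at most
\[
530\,g_{\ell-1}\sum_{i\ge3}i^5\,24^{1-i}<270\,g_{\ell-1}.
\]
Hence $A_0\le438\,A_{-1}$.

For $\ell=2,3$ we have $g_0=1$ and the following values.
\[
\begin{array}{|c|c|c|}
\hline
 & \ell=2:\ (g_1,g_2) & \ell=3:\ (g_1,g_2,g_3)\\
\hline
a=0 & (48,\ 1224) & (72,\ 2700,\ 70080)\\
a=1 & (288,\ 14904) & (312,\ 22140,\ 880320)\\
a=2 & (528,\ 86184) & (552,\ 99180,\ 6874560)\\
\hline
\end{array}
\]
Also $\theta_1\le530$, $\theta_2\le16960$ and $\theta_3\le128790$. For $\ell=2$,
\[
504A_{-1}-A_0=(504g_1-g_2)+(504-g_1)\theta_1-\theta_2.
\]
This is at least $22968-16960>0$ if $a=0$. It is at least $130248-24\cdot530-16960>0$ if $a=1,2$. For $\ell=3$,
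\begin{align*}
504A_{-1}-A_0&=(504g_2-g_3)+(504g_1-g_2)\theta_1+(504-g_1)\theta_2-\theta_3\\
&\ge1290720-48\cdot16960-128790>0.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaBo66} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem{Bo95} R. E. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{BKPS98} R. E. Borcherds, L. Katzarkov, T. Pantev, and N. I. Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem{CFIV92} S. Cecotti, P. Fendley, K. Intriligator, and C. Vafa, \emph{A new supersymmetric index}, Nuclear Phys. B \textbf{386} (1992), 405--452.

\bibitem{CeVa91} S. Cecotti and C. Vafa, \emph{Topological--anti-topological fusion}, Nuclear Phys. B \textbf{367} (1991), 359--461.

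\bibitem{CeVa93} S. Cecotti and C. Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. \textbf{158} (1993), 569--644.

\bibitem{Du93} B. Dubrovin, \emph{Geometry and integrability of topological-antitopological fusion}, Comm. Math. Phys. \textbf{152} (1993), 539--564.

\bibitem{Gu26} M. A. Guest, \emph{Gamma classes, central connection matrices, and tt* geometry}, arXiv:2611.11338.

\bibitem{GIL15} M. A. Guest, A. R. Its, and C.-S. Lin, \emph{Isomonodromy aspects of the tt* equations of Cecotti and Vafa II. Riemann-Hilbert problem}, Comm. Math. Phys. \textbf{336} (2015), 337--380.

\bibitem{GIL23} M. A. Guest, A. R. Its, and C.-S. Lin, \emph{The tt*-Toda equations of $A_n$ type}, arXiv:2302.04597.

\bibitem{Ha80} R. M. Hardt, \emph{Semi-algebraic local-triviality in semi-algebraic mappings}, Amer. J. Math. \textbf{102} (1980), 291--302.

\bibitem{Ha64} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

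\bibitem{HeSa11} C. Hertling and C. Sabbah, \emph{Examples of non-commutative Hodge structures}, J. Inst. Math. Jussieu \textbf{10} (2011), 635--674.

\bibitem{MaPa13} D. Maulik and R. Pandharipande, \emph{Gromov-Witten theory and Noether-Lefschetz theory}, Clay Math. Proc. \textbf{18} (2013), 469--507.

\bibitem{Mo13} T. Mochizuki, \emph{Harmonic bundles and Toda lattices with opposite sign}, arXiv:1301.1718.

\bibitem{Mo21} T. Mochizuki, \emph{Rescalability of integrable mixed twistor $D$-modules}, arXiv:2108.03843.

\bibitem{Ni79} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{OM63} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Sa08} C. Sabbah, \emph{Fourier-Laplace transform of a variation of polarized complex Hodge structure}, J. Reine Angew. Math. \textbf{621} (2008), 123--158.

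\bibitem{Sa10} C. Sabbah, \emph{Fourier-Laplace transform of a variation of polarized complex Hodge structure, II}, Adv. Stud. Pure Math. \textbf{59} (2010), 289--347.

\bibitem{Si35} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. \textbf{36} (1935), 527--606.

\bibitem{Si90} C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem{Sz07} S. Szab\'o, \emph{Nahm transform for integrable connections on the Riemann sphere}, M\'em. Soc. Math. Fr. \textbf{110} (2007).

\end{thebibliography}

\end{document}
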